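\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sP}{\mathscr P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sr}{\mathfrak S_r}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\mathsf w}
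\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}

\title[Capelli operators at singular parameters]{Capelli operators at singular parameters and the poles of Knop--Sahi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be the algebra of Sekiguchi operators with parameter $\theta$, acting on symmetric polynomials in $r$ variables. When $\theta$ is a negative rational number, this action need not be semisimple. For $r=2$, Sahi, Salmasian and Serganova expressed the eigenvalues of the Capelli operators as limits of combinations of Knop--Sahi polynomials. We solve the same problem for every $r$ and every $\theta\in\C$. Each generalized eigenspace of $\cA$ is the regular module of an explicit graded algebra, and one formula gives all the Capelli operators together with their nilpotent parts. We also determine the exact order of the pole of every Knop--Sahi polynomial and every Jack polynomial in $r$ variables at every $\theta$, and the size of the largest Jordan block of the Calogero--Sutherland operator on each generalized eigenspace. The largest possible size is $\binom r2+1$.

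Finally, we solve the Capelli eigenvalue problem for the Jordan superalgebras $\mathsf D_t$ at the parameters where complete reducibility fails.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $r\geq1$, let $\Lambda=\bigoplus_d\Lambda^d$ be the graded algebra of symmetric polynomials in $x_1,\dots,x_r$ over $\C$, and set $\delta:=(r-1,\dots,1,0)$. For $\theta\in\C$, the \emph{Sekiguchi operators} $S_1,\dots,S_r$ are defined by
\begin{equation}\label{eq:Sek}
u^r+\sum_{k=1}^rS_ku^{r-k}=\prod_{i<j}(x_i-x_j)^{-1}\sum_{w\in\Sr}\operatorname{sgn}(w)\,x^{w\delta}\prod_{i=1}^r\bigl(u+\theta(w\delta)_i+x_i\partial_i\bigr).
\end{equation}
They commute and preserve each $\Lambda^d$ (see \cite[Ch.~VI]{Mac} and \cite{OO}). The principal symbol of $S_k$ is that of the elementary symmetric function $e_k(x_1\partial_1,\dots,x_r\partial_r)$. Hence $e_k(z)\mapsto S_k$ extends to an isomorphism $f\mapsto D(f)$ from $\C[z_1,\dots,z_r]^{\Sr}$ onto the algebra $\cA$ generated by the $S_k$, and $D(f)$ has order $\deg f$. We call $f$ the \emph{eigenvalue polynomial} of $D(f)$. The operator $C:=D(z_1^2+\dots+z_r^2)$ is the Calogero--Sutherland operator, up to adding a constant and a multiple of the degree operator.

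\begin{dfn}\label{dfn:Cap}
Let $\phi\in\End_\cA(\Lambda^d)$. A \emph{Capelli operator} for $\phi$ is an element of $\cA$ of order at most $d$ that vanishes on $\Lambda^j$ for $j<d$ and restricts to $\phi$ on $\Lambda^d$.
\end{dfn}

The \emph{Capelli eigenvalue problem} asks for the eigenvalue polynomials of these operators. It originates with Jordan algebras, for which $\cA$ is the algebra of radial parts of the invariant differential operators and $\theta$ is positive. There it was solved in \cite{Sahi}. For Jordan superalgebras with a completely reducible polynomial algebra it was solved in \cite{SSS1} and \cite{Lepine}.

The non-semisimple problem was taken up by Sahi, Salmasian and Serganova \cite{SSS2}. They treated $\mathfrak{gosp}(V)$, and more generally Deligne's category $\mathsf{Rep}(O_t)$. This corresponds to $r=2$ and $\theta=\frac t2-1$, with $t=\operatorname{sdim}V$. In that setting eigenvalues collide only in pairs, all poles are simple, and all nilpotent parts have square zero. None of this remains true for $r\ge3$. In this paper we treat all $r$ and all $\theta$. We also treat the family $\mathsf D_t$, $t\in\Q^{>0}$, which is the other source of non-semisimple cases in \cite[Theorem~1.8]{SSS1}.

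Several earlier results concern Jack polynomials at singular parameters. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} gave a sufficient condition for the absence of a pole. Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} constructed regular combinations of two Jack or Knop--Sahi polynomials for certain partitions at $\theta=-\frac12$. Sergeev and Veselov \cite{SV} found pole orders and described generalized eigenspaces for Jack--Laurent symmetric functions. In their work the singular parameter is the one that replaces the number of variables. See \cite{CGL} for recent work on poles of Macdonald polynomials. We know of no earlier formula for the order of the pole in $\theta$ that covers all partitions and all $r$.

To state our results we need the Knop--Sahi polynomials. Let $\cI$ be the set of partitions with at most $r$ parts, and let $\cI_d:=\{\la\in\cI:|\la|=d\}$. We write $\le$ for the dominance order and $m_\la$ for the monomial symmetric polynomials. Let $\vt$ be an indeterminate, and use $\vt$ in place of $\theta$ in \eqref{eq:Sek}. The monic Jack polynomials $\bar P_\la\in m_\la+\sum_{\mu<\la}\Q(\vt)m_\mu$ then satisfy
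\begin{equation}\label{eq:Jack}
D(f)\bar P_\la=f(\la+\vt\delta)\bar P_\la .
\end{equation}
Set
\[
H_\la:=\prod_{(i,j)\in\la}\bigl(\la_i-j+1+\vt(\la_j'-i)\bigr).
\]

\begin{thm}[\cite{KS,OO}]\label{thm:KS}
For $\la\in\cI$ there is a unique $P_\la\in\Q(\vt)[z]^{\Sr}$ of degree $|\la|$ such that $P_\la(\la+\vt\delta)=H_\la$ and $P_\la(\mu+\vt\delta)=0$ for all other $\mu\in\cI$ with $|\mu|\le|\la|$. Its top homogeneous component is $\bar P_\la(z)$.
\end{thm}

From now on we fix $\theta\in\C$ and set $z(\la):=\la+\theta\delta$.

\begin{dfn}
Two elements $\la,\mu\in\cI$ lie in the same \emph{block} if $z(\la)$ is a rearrangement of $z(\mu)$. We denote by $h(\la)$ the order of vanishing of $H_\la$ at $\vt=\theta$. For a block $B$ we set $h_B:=\max_{\la\in B}h(\la)$.
\end{dfn}

Every block $B$ lies in some $\cI_d$. Let $V_B\subseteq\Lambda^d$ be the joint generalized eigenspace of $\cA$ for the character $D(f)\mapsto f(z(\la))$, where $\la\in B$.

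For $a\in\C$ and $j\geq0$ define a function of $\la$ by
\[
p_{a,j}(\la):=\sum_{i\,:\,z_i(\la)=a}(r-i)^j,
\]
and give it weight $j$. Let $F_k(B)$ be the space of functions $B\to\C$ spanned by the monomials in the $p_{a,j}$ of total weight at most $k$. The $p_{a,0}$ are constant on $B$, so $F_0(B)=\C$. The $p_{a,j}$ separate the points of $B$, so $F_k(B)=\C^B$ for large $k$. Define the graded algebra
\[
A_B:=\bigoplus_{k\geq0}F_k(B)/F_{k-1}(B),\qquad F_{-1}(B):=0 .
\]
For $\sigma\in F_k(B)$ we write $[\sigma]_k$ for its class in degree $k$.

\section{Main results}\label{sec:main}

For $f\in\C[z]^{\Sr}$ let $f^{[k]}(\la)$ be the coefficient of $\ep^k$ in $f(z(\la)+\ep\delta)$.

\begin{thmx}\label{thmA}
Let $r\geq1$ and $\theta\in\C$.
\begin{itemize}
\item[\rm(i)] Every $\phi\in\End_\cA(\Lambda^d)$ has a unique Capelli operator.
\item[\rm(ii)] For every block $B$ there is an isomorphism $\End_\cA(V_B)\cong A_B$, and $V_B$ is free of rank one over $A_B$. Moreover $f^{[k]}|_B\in F_k(B)$, and $D(f)$ acts on $V_B$ as $\sum_k\bigl[f^{[k]}\bigr]_k$.
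\item[\rm(iii)] Restriction of functions is a bijection from $F_k(B)$ onto the space of all functions on $\{\la\in B:h(\la)\le k\}$. In particular, $A_B$ has Hilbert series $\sum_{\la\in B}T^{h(\la)}$.
\end{itemize}
\end{thmx}

By (iii), each block contains exactly one $\mu$ with $h(\mu)=0$. Also by (iii), for each $\mu\in B$ there is a unique $\sigma_\mu\in F_{h(\mu)}(B)$ with
\[
\sigma_\mu(\mu)=1,\qquad\sigma_\mu(\la)=0\ \text{ if }\la\neq\mu\text{ and }h(\la)\le h(\mu).
\]
Thus $\sigma_\mu=1$ if $h(\mu)=0$, and $\sigma_\mu$ is the indicator function $\one_\mu$ if $h(\mu)=h_B$. We regard elements of $A_B$ as endomorphisms of $\Lambda^d$ that vanish on the other generalized eigenspaces. Let $D_\mu=D(f_\mu)$ be the Capelli operator for $[\sigma_\mu]_{h(\mu)}$.

\begin{thmx}\label{thmB}
Let $r\geq1$ and $\theta\in\C$, let $B$ be a block, and let $\sigma\in F_k(B)$. Then the limit
\begin{equation}\label{eq:limit}
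\lim_{\vt\to\theta}\ (\vt-\theta)^k\sum_{\la\in B}\sigma(\la)\frac{P_\la}{H_\la}
\end{equation}
exists, and it is the eigenvalue polynomial of the Capelli operator for $[\sigma]_k$. In particular,
\begin{equation}\label{eq:fmu}
f_\mu=\lim_{\vt\to\theta}\ (\vt-\theta)^{h(\mu)}\Biggl(\frac{P_\mu}{H_\mu}+\sum_{\substack{\la\in B,\ \la<\mu\\ h(\la)>h(\mu)}}\sigma_\mu(\la)\frac{P_\la}{H_\la}\Biggr).
\end{equation}
The family $\{D_\mu\}_{\mu\in\cI}$ is a basis of $\cA$.
\end{thmx}

Theorems \ref{thmA}(ii) and \ref{thmB} together give the action of every $D_\mu$ on every $V_B$, including its nilpotent part.

\begin{rmk}
Let $r=2$ and $\theta=-k-1$ with $k\in\Z^{\ge0}$. The parameter $\kappa$ of \cite{SSS2} is $-\vt-1$. In the terminology of that paper, the blocks are the singletons $\{\la\}$ with $\la$ $k$-regular and the pairs $\{\la,\la^\dagger\}$ with $\la$ $k$-quasiregular. In a pair, $h(\la)=1$ and $h(\la^\dagger)=0$. The operator $D(f)$ acts on the corresponding $V_B$ as
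\[
f(z(\la))+\square f(z(\la))\,N,\qquad\square:=\frac{\partial_{z_1}-\partial_{z_2}}{4(z_1-z_2)},
\]
where $N\ne0$ is the nilpotent part of $D((z_1-z_2)^2)$. This agrees with \cite[Sec.~4]{SSS2}, so the two eigenvalue problems coincide. Taking $\sigma=1$ in \eqref{eq:limit} gives Theorems A, C, A$'$ and C$'$ of \cite{SSS2}. Taking $\sigma$ to be a multiple of $\one_\la$ gives Theorems B and B$'$. The labels $\la$ and $\la^\dagger$ of the two Capelli operators are interchanged in that paper.
\end{rmk}

Our next result says exactly how singular the terms of \eqref{eq:fmu} are. If $\theta\notin\Q^{<0}$, then $h=0$, so all blocks are singletons and there are no poles. Therefore let $\theta=-p/q$ with $p,q$ coprime positive integers. For $\mu\in\cI$ set $\mu_0:=\infty$ and
\[
h^-(\mu):=\#\bigl\{(i,k):\ k\geq1,\ \ kq\le i\le r,\ \ \mu_{i-kq+1}\le\mu_i+kp<\mu_{i-kq}\bigr\}.
\]
A \emph{wheel} of $\mu$ is a set of $q$ indices in $\{1,\dots,r\}$ that can be listed as $(i_c)_{c\in\Z/q\Z}$ so that
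\[
z_{i_{c+1}}(\mu)-z_{i_c}(\mu)-\theta\in\Z^{\geq0}\quad\text{for all }c.
\]
Let $\wh(\mu)$ be the largest number of pairwise disjoint wheels. It depends only on the block of $\mu$.

\begin{thmx}\label{thmC}
Let $\theta=-p/q$, and let $\mu$ belong to the block $B$.
\begin{itemize}
\item[\rm(i)] Each of $P_\mu$ and $\bar P_\mu$ has a pole at $\vt=\theta$ of order exactly
\[
h_B-h(\mu)=h^-(\mu)-\wh(\mu).
\]
Here order zero means that there is no pole.
\item[\rm(ii)] The largest Jordan block of $C$ on $V_B$ has size exactly $h_B+1$.
\end{itemize}
\end{thmx}

\begin{cor}\label{cor:max}
We always have $h_B\le\binom r2$. If $\theta=-p$ is a negative integer and $z=z(\mu)$ with $\mu\in B$, then
\[
h_B=\#\{(i,j):0<z_j-z_i\le p\}-\#\{i:z_i<0\}.
\]
In particular, for $p\geq r-1$ the polynomial $P_{(p+1)\delta}$ has a pole of order $\binom r2$ at $\vt=-p$, and $C$ has a Jordan block of size $\binom r2+1$.
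\end{cor}

\begin{ex}
Let $r=3$ and $\theta=-1$. The partitions $420$, $330$, $411$, $222$ form a block, on which $h$ takes the values $0,1,1,2$. The function $\sigma_{330}=2-p_{2,1}$ takes the values $0,1,0,2$. Hence
\[
f_{330}=\lim_{\vt\to-1}(\vt+1)\Bigl(\frac{P_{330}}{H_{330}}+2\,\frac{P_{222}}{H_{222}}\Bigr).
\]
The polynomial $P_{420}$ has a double pole, and $C$ has a Jordan block of size $3$.
\end{ex}

\subsection*{Capelli operators for the Jordan superalgebras $\mathsf D_t$}
Let $t\in\C\setminus\{0,-1\}$. The structure algebra $\g\cong\mathfrak{gl}(1|2)$ of $\mathsf D_t$ acts on the supersymmetric algebra $\sP$ of $\mathsf D_t$. This action is completely reducible and multiplicity-free exactly when $t\notin\Q^{>0}$ (see \cite{SSS1}, and compare \cite{Sherman}). As in \cite{SSS2}, the algebra of $\g$-invariant differential operators is identified with $\bigoplus_d\End_\g(\sP^d)$. The operator corresponding to $\phi\in\End_\g(\sP^d)$ is called its Capelli operator.

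A pair $(a,b)$ of positive integers is called \emph{resonant} if $a=tb$. For a polynomial $f(I,J)$ set
\[
\nabla f(I,J):=\frac{f(I-1,J)-f(I,J-1)}{I-tJ},\qquad\text{and let}\quad g_{a,b}(I,J):=\binom Ia\binom Jb .
\]
The modules $V_{i,j}$, $W_{a,b}$ and the maps $n_{a,b}$ below are defined in Section~\ref{sec:Dt}.

\begin{thmx}\label{thmD}
Let $t\in\C\setminus\{0,-1\}$ and $d\geq1$.
\begin{itemize}
\item[\rm(i)] The module $\sP^d$ is the direct sum of
\begin{itemize}
\item the $4$-dimensional modules $V_{i,j}$, where $i+j=d-1$ and neither $(i+1,j)$ nor $(i,j+1)$ is resonant;
\item the $8$-dimensional module $W_{a,b}$, if there is a resonant pair with $a+b=d$.
\end{itemize}
The projections onto these summands and the square-zero endomorphism $n_{a,b}$ of $W_{a,b}$ form a basis of $\End_\g(\sP^d)$.
\item[\rm(ii)] For every invariant differential operator $D$ there is a unique polynomial $f_D$ such that $D|_{V_{i,j}}=f_D(i,j)$ for all summands $V_{i,j}$ in all degrees. Moreover $\nabla f_D$ is a polynomial, and
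\[
D|_{W_{a,b}}=f_D(a,b-1)+\nabla f_D(a,b)\,n_{a,b}.
\]
\item[\rm(iii)] For the Capelli operators of the projection onto $V_{i,j}$, of the projection onto $W_{a,b}$, and of $n_{a,b}$, the polynomial $f_D$ is respectively
\begin{gather*}
g_{i,j}+\frac{i+1}{i+1-tj}\,g_{i+1,j}+\frac{t(j+1)}{t(j+1)-i}\,g_{i,j+1},\\
g_{a-1,b}+g_{a,b-1}+g_{a,b}+\frac{a+1}{1+t}\,g_{a+1,b-1}+\frac{t(b+1)}{1+t}\,g_{a-1,b+1},\\
a\,g_{a,b}.
\end{gather*}
\end{itemize}
\end{thmx}

The new content of Theorem \ref{thmD} is (ii) and (iii) for $t\in\Q^{>0}$. The second formula in (iii) is the limit of the sum of the first formula over $(i,j)=(a-1,b)$ and $(a,b-1)$. So the pattern of Theorem \ref{thmB} persists here.

\begin{rmk}
Some questions are not answered here. We do not extend to higher rank the closed expansion in regular parts given in \cite[Theorem~D]{SSS2}, and we do not find the smaller Jordan blocks of $C$. For $r\geq3$ and negative $\theta$ we do not claim that $\cA$ comes from a Lie superalgebra. The Jordan superalgebras $\mathit{JP}(0,n)$, which are excluded in \cite{SSS1}, are excluded here as well.
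\end{rmk}

\section{Structure of $\Lambda$ and $\cA$}\label{sec:structure}

Set $\ep:=\vt-\theta$, $\cO:=\C[[\ep]]$ and $\K:=\C((\ep))$. The operators \eqref{eq:Sek} depend polynomially on the parameter. We use them over $R=\C$ with parameter $\theta$, and over $R=\cO$ or $R=\K$ with parameter $\vt$. Write $\Lambda_R:=R\otimes\Lambda$ and $s:=x_1+\dots+x_r$. For $f\in R[z]^{\Sr}$ define the formal series
\[
\Phi(f):=e^{-s}\,D(f)\bigl(e^{s}\bigr).
\]
This map is the inverse of the dehomogenization map of \cite{KS}, written in the form suggested by the binomial formula of \cite{Lassalle,OO}. Its use here is that it is invertible for every value of the parameter.

\begin{prp}\label{prp:Phi}
The series $\Phi(f)$ is a symmetric polynomial whose top homogeneous component is the same as that of $f$. Hence $\Phi:R[z]^{\Sr}\to\Lambda_R$ is a degree-preserving bijection.
\end{prp}

\begin{proof}
Write $D(f)=\sum_{|\alpha|\le\deg f}c_\alpha(x)\partial^\alpha$. Since $D(f)$ has degree zero, $c_\alpha$ is a homogeneous rational function of degree $|\alpha|$. We have $\Phi(f)=\sum_\alpha c_\alpha$. The component of degree $\deg f$ is the principal symbol evaluated at the covector $(1,\dots,1)$, which is the top component of $f(x)$. On the other hand $\Phi(f)=e^{-s}\sum_jD(f)s^j/j!$, so every homogeneous component is a symmetric polynomial. Bijectivity follows by induction on the degree.
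\end{proof}

\begin{prp}\label{prp:cyclic}
Let $R=\C$. The vector $s^d$ generates the $\cA$-module $\Lambda^d$, and $\phi\mapsto\phi(s^d/d!)$ is a bijection $\End_\cA(\Lambda^d)\to\Lambda^d$. The unique Capelli operator for $\phi$ has eigenvalue polynomial $\Phi^{-1}\bigl(\phi(s^d/d!)\bigr)$.
\end{prp}

\begin{proof}
Let $g\in\Lambda^d$ and $f:=\Phi^{-1}(g)$. Then $\deg f\le d$ and $D(f)e^s=ge^s$. Comparing degrees gives
\[
D(f)s^j=0\quad(j<d),\qquad D(f)\,s^d/d!=g .
\]
Thus $s^d$ generates $\Lambda^d$, for every $d$. Since $\cA$ is commutative, the bijection follows.

Now take $g=\phi(s^d/d!)$. Then $D(f)$ kills the generators of the $\Lambda^j$ with $j<d$, and agrees with $\phi$ on the generator of $\Lambda^d$. So it is a Capelli operator for $\phi$. Finally, if $\deg f\le d$ and $D(f)$ kills $\Lambda^j$ for all $j\le d$, then $\Phi(f)$ has no component of degree at most $d$, and so $f=0$.
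\end{proof}

\section{Regular combinations of Knop--Sahi polynomials}\label{sec:regular}

Fix $d$. For a function $\alpha:\cI_d\to\K$ set
\[
P_\alpha:=\sum_{\la\in\cI_d}\alpha(\la)\frac{P_\la}{H_\la},\qquad
\bar P_\alpha:=\sum_{\la\in\cI_d}\alpha(\la)\frac{\bar P_\la}{H_\la}.
\]
By \eqref{eq:Jack} and Theorem \ref{thm:KS}, the operator $D(P_\alpha)$ kills $\Lambda_\K^j$ for $j<d$ and multiplies $\bar P_\la$ by $\alpha(\la)$ for $\la\in\cI_d$. Thus $\Phi(P_\alpha)$ is homogeneous of degree $d$, and Proposition \ref{prp:Phi} gives
\begin{equation}\label{eq:PhiP}
\Phi(P_\alpha)=D(P_\alpha)\,s^d/d!=\bar P_\alpha .
\end{equation}
Let $L_d\subseteq\cO^{\cI_d}$ be the $\cO$-algebra of the functions $\la\mapsto f(\la+\vt\delta)$, where $f\in\cO[z]^{\Sr}$.

\begin{lem}\label{lem:integral}
The following are equivalent: {\rm(a)} $P_\alpha$ has coefficients in $\cO$; {\rm(b)} $\bar P_\alpha$ has coefficients in $\cO$; {\rm(c)} $\alpha\in L_d$.
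\end{lem}

\begin{proof}
Conditions (a) and (b) are equivalent by \eqref{eq:PhiP} and Proposition \ref{prp:Phi} for $R=\cO$. Condition (a) implies (c) because $P_\alpha(\la+\vt\delta)=\alpha(\la)$. If $\alpha\in L_d$ comes from $f$, then $D(f)$ and $D(P_\alpha)$ agree on $\Lambda^d_\K$. Hence $\bar P_\alpha=D(f)s^d/d!\in\Lambda_\cO$.
\end{proof}

We extend functions on a block by zero to $\cI_d$. The next lemma relates the colliding points $\la+\vt\delta$ to the associated graded ring of a finite set, a construction familiar from \cite{GP}.

\begin{lem}\label{lem:Rees}
We have $L_d=\bigoplus_{B\subseteq\cI_d}L_B$, where
\[
L_B:=\Bigl\{\sum_{k\geq0}\ep^k\alpha_k:\ \alpha_k\in F_k(B)\Bigr\}.
\]
Consequently $L_d/\ep L_d\cong\bigoplus_BA_B$, via $\sum_k\ep^k\alpha_k\mapsto\sum_k[\alpha_k]_k$.
\end{lem}

\begin{proof}
We first show that $L_d$ is the $\cO$-algebra generated by the functions $\ep^jp_{a,j}$ with $j\geq0$. One inclusion follows from the expansion of the power sums:
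\[
\sum_i\bigl(z_i(\la)+\ep(r-i)\bigr)^n=\sum_a\sum_j\binom nja^{n-j}\,\ep^jp_{a,j}(\la).
\]

For the other inclusion, note that $\ep^M\cO^{\cI_d}\subseteq L_d$ for large $M$, by Lemma \ref{lem:integral}. Let $Z$ be the finite set of all $z_i(\la)$ with $\la\in\cI_d$, and let $a\in Z$. Choose a one-variable polynomial $\psi(u)$ that is congruent to $(u-a)^j$ modulo $(u-a)^M$ and to $0$ modulo $(u-b)^M$ for all other $b\in Z$. The value of $\sum_i\psi(z_i)$ at $\la+\vt\delta$ is $\ep^jp_{a,j}(\la)$ modulo $\ep^M$. Hence $\ep^jp_{a,j}\in L_d$.

The functions $p_{a,0}$ are constant on blocks and separate them, so they generate the algebra spanned by the indicator functions $\one_B$. On a fixed block, the $\ep^jp_{a,j}$ generate $L_B$, by the definition of $F_k(B)$ and because $F_k(B)$ stabilizes. The last assertion holds because $\ep L_B$ is defined by the conditions $\alpha_k\in F_{k-1}(B)$.
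\end{proof}

The following triangular functions are algebraic analogues of flow-up classes in equivariant cohomology; compare \cite{GT}.

\begin{lem}\label{lem:tri}
Let $\mu\in B$.
\begin{itemize}
\item[\rm(i)] If $\sigma\in F_k(B)$ and $\mu$ is a maximal element of the support of $\sigma$, then $h(\mu)\le k$.
\item[\rm(ii)] There is $\gamma_\mu\in F_{h(\mu)}(B)$ that is supported on $\{\la\le\mu\}$ and has $\gamma_\mu(\mu)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemmas \ref{lem:integral} and \ref{lem:Rees}, the coefficients of $\bar P_{\ep^k\sigma}$ lie in $\cO$. The coefficient of $m_\mu$ is $\ep^k\sigma(\mu)/H_\mu$.

(ii) Expand $m_\mu$ in Jack polynomials, say $m_\mu=\bar P_\alpha$. Then $\alpha$ is supported on $\{\la\le\mu\}$ and $\alpha(\mu)=H_\mu$. By Lemma \ref{lem:integral} we have $\alpha\in L_d$. Take $\gamma_\mu$ to be the coefficient of $\ep^{h(\mu)}$ in $\alpha|_B$.
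\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\subsection*{Proof of Theorem \ref{thmA}}
Part (i) is contained in Proposition \ref{prp:cyclic}.

For (ii), let $\alpha\in L_d$ act on $\Lambda^d_\cO$ by $D(P_\alpha)$. Reduction modulo $\ep$ gives an algebra homomorphism
\begin{equation}\label{eq:iso}
\bigoplus_BA_B\cong L_d/\ep L_d\longrightarrow\End_\cA(\Lambda^d).
\end{equation}
By Lemma \ref{lem:integral}, the map $\alpha\mapsto\bar P_\alpha$ is an isomorphism $L_d\to\Lambda_\cO^d$. By \eqref{eq:PhiP}, its reduction is the composite of \eqref{eq:iso} with evaluation at $s^d/d!$. Proposition \ref{prp:cyclic} now shows that \eqref{eq:iso} is an isomorphism, and that $\Lambda^d$ is free of rank one over $\bigoplus_BA_B$.

For $f\in\C[z]^{\Sr}$, the operator $D(f)$ on $\Lambda_\cO^d$ is the action of $\sum_k\ep^kf^{[k]}\in L_d$. Thus $f^{[k]}|_B\in F_k(B)$, and $D(f)$ acts on the summand $A_B$ as $\sum_k[f^{[k]}]_k$. The terms with $k>0$ are nilpotent, so this summand is $V_B$.

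For (iii), the restriction map is injective by Lemma \ref{lem:tri}(i). It is surjective because the functions $\gamma_\mu$ with $h(\mu)\le k$ restrict to a triangular system with nonzero diagonal. \qed

\subsection*{Proof of Theorem \ref{thmB}}
Set $\alpha:=\ep^k\sigma\in L_B$. By Lemma \ref{lem:integral} the coefficients of $P_\alpha$ lie in $\cO$, so the limit \eqref{eq:limit} exists. The operator $D(P_\alpha)$ has order at most $d$, kills $\Lambda^j_\cO$ for $j<d$, and acts on $\Lambda_\cO^d$ as $\alpha$. Its reduction modulo $\ep$ is therefore the Capelli operator for $[\sigma]_k$.

By Lemma \ref{lem:tri}(i), every maximal element $\la$ of the support of $\sigma_\mu$ has $h(\la)\le h(\mu)$, and therefore equals $\mu$. This gives \eqref{eq:fmu}. It also shows that the top component of $f_\mu$ is $c\,m_\mu$ plus terms lower in dominance order, where $c=\lim\ep^{h(\mu)}/H_\mu\neq0$. Hence the $f_\mu$ form a basis of $\C[z]^{\Sr}$. \qed

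\section{Proof of Theorem \ref{thmC}}

Let $\theta=-p/q$, and fix $\mu\in B$. Let $\operatorname{sep}(\mu)$ be the least $k$ such that $\one_\mu\in F_k(B)$. We have $h(\mu)\le\operatorname{sep}(\mu)\le h_B$ by Lemma \ref{lem:tri}(i) and Theorem \ref{thmA}(iii). Applying Lemmas \ref{lem:integral} and \ref{lem:Rees} to $\alpha=\ep^kH_\mu\one_\mu$, we obtain
\begin{equation}\label{eq:pole}
\text{the poles of $P_\mu$ and $\bar P_\mu$ have order }\operatorname{sep}(\mu)-h(\mu).
\end{equation}

To bound $\operatorname{sep}(\mu)$ from below, we realize $B$ as the set of torus-fixed points of a projective variety $X$. This variety is a Hessenberg variety \cite{DPS} of the graded kind introduced in \cite{GKM}, with an extra condition on a cyclic vector. Closely related spaces were connected with Cherednik algebras in \cite{OY,GSV}. From equivariant cohomology we use only the Gysin sequence and the localization formula \cite{AB}. The latter states that if $T=\C^*$ acts on a smooth projective variety $\cF$ with finitely many fixed points, and $\xi\in H_T^*(\cF)$, then
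\begin{equation}\label{eq:AB}
\int_\cF\xi=\sum_{U\in\cF^T}\frac{\xi|_U}{e(T_U\cF)}\ \in\ H_T^*(\mathrm{pt})=\C[\tau],
\end{equation}
where $e$ denotes the equivariant Euler class.

Write $z_i:=z_i(\mu)$ for $1\le i\le r$, and set $z_{r+1}:=-\theta$. Write $a\succeq b$ if $a-b\in\Z^{\geq0}$, and $a\succ b$ if $a-b\in\Z^{>0}$. Note that $z_i-z_j\in\Z$ if and only if $i\equiv j\pmod q$. A rearrangement $z'$ of $(z_1,\dots,z_r)$ equals $z(\la)$ for some $\la\in B$ if and only if
\begin{equation}\label{eq:part}
z_i'\succeq z_{i+1}'+\theta\quad\text{for }1\le i\le r,\qquad\text{where }z'_{r+1}:=-\theta .
\end{equation}

\begin{lem}\label{lem:count}
Let $\Pi$ be the set of pairs $(i,j)$ with $1\le i\le r$ and $0\le j\le r$ such that $z_i\succeq z_{j+1}+\theta$, and either $j=0$ or $z_j\succ z_i$. Then $\Pi$ consists of $h(\mu)$ pairs with $i<j$ and $h^-(\mu)$ pairs with $i>j$.
\end{lem}

\begin{proof}
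Subtract $\theta(r-j)$ from all terms. The conditions then say that $\mu_i+\theta(j-i)$ is an integer in $[\mu_{j+1},\mu_j)$, where $\mu_{r+1}:=0$. This is impossible for $i=j$. For $i>j$ it forces $j=i-kq$, and is the condition in the definition of $h^-(\mu)$. For $i<j$ it says that the column $c:=\mu_i+\theta(j-i)+1$ of $\mu$ has length $j$. Equivalently, it specifies a box $(i,c)$ whose factor $\mu_i-c+1+\vt(j-i)$ in $H_\mu$ vanishes at $\theta$. Every vanishing factor arises in this way from exactly one pair.
\end{proof}

Let $M:=\C^r$ with basis $v_1,\dots,v_r$. Grade $M$ by the cyclic group $\frac1q\Z/\Z$, placing $v_i$ in degree $z_i+\Z$. Let $G$ be the group of graded automorphisms of $M$. Let $T=\C^*$ act on $v_i$ with weight $r-i$.

Let $\cF$ be the variety of families of subspaces $U=(U_a)_{a\in\frac1q\Z}$ such that
\[
U_{a+1}\subseteq U_a\subseteq M_{a+\Z},\qquad\dim U_a=\#\{i\le r:z_i\succeq a\}.
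\]
It is a product of partial flag varieties. Its $T$-fixed points are the flags $U(z')$ given by $U(z')_a:=\operatorname{span}\{v_i:z_i'\succeq a\}$, where $z'$ runs over the rearrangements of $(z_1,\dots,z_r)$ with $z_i'-z_i\in\Z$ for all $i$. We identify $\la\in B$ with $U(z(\la))$. Let $Q\subseteq G$ be the stabilizer of $U(z)$, so that $\cF=G/Q$. The Lie algebra of $Q$ is spanned by the matrix units $E_{ij}$ with $z_i\succeq z_j$.

At $\la\in B$, the bundle $U_a/U_{a+1}$ has the weights $r-i$ with $z_i(\la)=a$. So the $j$th power sum of its Chern roots restricts to $p_{a,j}(\la)\tau^j$. Consequently,
\begin{equation}\label{eq:lift}
\text{each $\sigma\in F_k(B)$ has a lift $\tilde\sigma\in H_T^{2k}(\cF)$ with $\tilde\sigma|_\la=\sigma(\la)\tau^k$ for all $\la\in B$.}
\end{equation}

Let $\mathfrak n$ be the space of endomorphisms of $M$ of degree $\theta+\Z$, and set $\mathbb E:=\mathfrak n\oplus M_{0+\Z}$. We view an element of $\mathbb E$ as an $r\times(r+1)$ matrix whose last column is the vector component. Then $\mathbb E$ has the basis
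\[
E_{i,j+1},\qquad1\le i\le r,\quad0\le j\le r,\quad i\equiv j\pmod q .
\]
In particular $\dim\mathbb E=\dim G+n$, where $n:=\lfloor r/q\rfloor$. The group $G$ acts on $\mathbb E$. We let $T$ act through $G$, twisted by the weight $-1$ on $\mathfrak n$. Then $E_{i,j+1}$ has weight $j-i$.

For $U\in\cF$ set
\[
W_U:=\{Y\in\mathfrak n:YU_a\subseteq U_{a+\theta}\text{ for all }a\},\qquad\mathbb W_U:=W_U\oplus U_0 .
\]
The space $\mathbb W_{U(z')}$ is spanned by the $E_{i,j+1}$ with $z_i'\succeq z_{j+1}'+\theta$. Let
\[
\nu:=\sum_{i=1}^rE_{i,i+1}=(N,v_r),\qquad X:=\{U\in\cF:\nu\in\mathbb W_U\}.
\]
Here $Nv_i=v_{i-1}$ and $Nv_1=0$. The variety $X$ is closed and $T$-stable, and $X^T=B$ by \eqref{eq:part}.

Set $\wh:=\wh(\mu)$ and
\[
\Delta:=\dim\mathbb W_U-\dim Q-\wh .
\]
Both $X$ and $\Delta$ depend only on $B$. Since $z_i\succeq z_j$ implies $z_i\succeq z_{j+1}+\theta$, we have $\dim\mathbb W_U-\dim Q=|\Pi|$. Thus Lemma \ref{lem:count} gives
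\begin{equation}\label{eq:Delta}
\Delta=h(\mu)+h^-(\mu)-\wh .
\end{equation}

\begin{lem}\label{lem:wheels}
Let $U\in\cF$.
\begin{itemize}
\item[\rm(i)] The cone of nilpotent elements has codimension at least $\wh$ in $W_U$.
\item[\rm(ii)] If $Y\in W_U$ and $k>\wh$, then the coefficient of $u^{r-kq}$ in $\det(u-Y)$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
Since $G$ is transitive on $\cF$, we may assume that $U=U(z)$.

(i) A wheel $(i_c)$ gives the cyclic permutation matrix $\sum_cE_{i_{c+1},i_c}\in W_U$. The matrices of $\wh$ disjoint wheels span a $\wh$-dimensional subspace with no nonzero nilpotent element. A closed cone that meets such a subspace only at $0$ has codimension at least $\wh$.

(ii) Suppose that a principal minor of $Y$ of size $kq$ is nonzero. Then some set $K$ of $kq$ indices has a permutation $\pi$ with $z_{\pi(i)}\succeq z_i+\theta$ for all $i\in K$. Let $K_c$ be the part of $K$ of degree $c$. Then $\pi(K_c)=K_{c+\theta}$. As $\theta$ generates $\frac1q\Z/\Z$, each $K_c$ has $k$ elements. Sort each $K_c$ by the values $z_i$. The existence of $\pi$ shows that the $l$th value in $K_{c+\theta}$ is at least $\theta$ plus the $l$th value in $K_c$. So for each $l\le k$ the $l$th elements of the sets $K_c$ form a wheel. Hence $k\le\wh$.
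\end{proof}

\begin{prp}\label{prp:dim}
We have $h(\mu)\le\dim X\le\Delta$.
\end{prp}

\begin{proof}
Set $U:=U(z)$. For the upper bound, consider
\[
\{g\in G:g^{-1}U\in X\}=\{g\in G:g\nu\in\mathbb W_U\}.
\]
This set has dimension $\dim X+\dim Q$. The map $g\mapsto g\nu=(gNg^{-1},gv_r)$ is injective on it, because $v_r$ is a cyclic vector for $N$. The first component of the image is nilpotent. Lemma \ref{lem:wheels}(i) now gives $\dim X+\dim Q\le\dim\mathbb W_U-\wh$.

For the lower bound, let $\Gamma:=\{(i,j):1\le i<j\le r,\ z_j\succ z_i\}$. For $c\in\C^\Gamma$ set $g_c:=1+\sum_\Gamma c_{ij}E_{ij}$. These elements lie in the unipotent radical opposite to $Q$, so $c\mapsto g_cU$ is injective. As $g_c$ is upper unitriangular, $g_c^{-1}\nu-\nu$ involves only the $E_{i,j+1}$ with $i<j$. Also $\nu\in\mathbb W_U$. Therefore the condition $g_cU\in X$ amounts to one polynomial equation in $c$ for each element of
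\[
\Gamma':=\{(i,j):1\le i<j\le r,\ z_{j+1}+\theta\succ z_i\}\subseteq\Gamma .
\]
The point $c=0$ is a solution, so the solution set has dimension at least $|\Gamma\setminus\Gamma'|$. By Lemma \ref{lem:count} this number is $h(\mu)$.
\end{proof}

\begin{prp}\label{prp:sep}
There are nonzero numbers $c_\la$, $\la\in B$, such that $\sum_{\la\in B}c_\la\sigma(\la)=0$ for all $\sigma\in F_k(B)$ with $k<\Delta$. In particular $\operatorname{sep}(\mu)\geq\Delta$.
\end{prp}

\begin{proof}
Let $\cE$ be the $T$-equivariant bundle on $\cF$ with fibres $\mathbb E/\mathbb W_U$. Since $\dim\mathbb E=\dim G+n$, we have
\begin{equation}\label{eq:rank}
\dim\cF-\operatorname{rk}\cE+(n-\wh)=\Delta .
\end{equation}
The weight-zero subspace of $\mathbb E$ is spanned by the $E_{i,i+1}$. So $e(\cE)|_{U(z')}\neq0$ if and only if all the $E_{i,i+1}$ lie in $\mathbb W_{U(z')}$. By \eqref{eq:part}, this happens exactly at the points of $B$.

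We claim that $e(\cE)=\tau^{n-\wh}\eta$ for some homogeneous $\eta\in H_T^*(\cF)$. This is clear if $\wh=n$. Otherwise let $S\subseteq\mathfrak n$ be spanned by the $E_{kq,1}$ with $\wh<k\le n$. These vectors have the nonzero weights $-kq$. For $y=\sum_ky_kE_{kq,1}\in S$ we have
\[
\det(u-N-y)=u^r-\sum_ky_ku^{r-kq}.
\]
By Lemma \ref{lem:wheels}(ii), if $y\ne0$ then $N+y$ lies in no $W_U$. Hence the equivariant section $(U,y)\mapsto(N+y,v_r)$ of the pullback of $\cE$ has no zero on $\cF\times(S\setminus\{0\})$. So $e(\cE)$ pulls back to zero there. By the Gysin sequence, $e(\cE)$ is a multiple of $e(S)=\prod_{\wh<k\le n}(-kq\tau)$. This proves the claim.

Among the fixed points, $\eta$ is nonzero exactly on $B$. By \eqref{eq:rank} we have $\eta|_\la/e(T_\la\cF)=c_\la\tau^{-\Delta}$ with $c_\la\neq0$. For $\sigma\in F_k(B)$, formulas \eqref{eq:AB} and \eqref{eq:lift} give
\[
\int_\cF\tilde\sigma\,\eta=\tau^{k-\Delta}\sum_{\la\in B}c_\la\sigma(\la).
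\]
The left side is a polynomial in $\tau$, so the sum vanishes when $k<\Delta$.
\end{proof}

We can now finish the proof.

\subsection*{Proof of Theorem \ref{thmC}}
Apply Proposition \ref{prp:dim} to every element of $B$, and combine it with Proposition \ref{prp:sep}. We obtain
\[
\Delta\le\operatorname{sep}(\mu)\le h_B\le\dim X\le\Delta .
\]
So all these numbers are equal, and (i) follows from \eqref{eq:pole} and \eqref{eq:Delta}.

For (ii), let $f=\sum_iz_i^2$. Then $f^{[1]}=2\ell$, where $\ell:=\sum_aa\,p_{a,1}$, and $f^{[2]}$ is constant. By Theorem \ref{thmA}(ii), the nilpotent part of $C|_{V_B}$ is $2[\ell]_1$. Its $(\Delta+1)$st power is zero by Theorem \ref{thmA}(iii). It remains to prove that $\ell^\Delta\notin F_{\Delta-1}(B)$, and we may assume that $\Delta\geq1$.

A lift of $\ell$ is $\tilde\ell:=\sum_aa\,c_1(U_a/U_{a+1})$. Summation by parts shows that its image in ordinary cohomology is $\sum_ac_1(U_a)$, which is the negative of an ample class. Let $X_0$ be an irreducible component of $X$ of dimension $\Delta$. It is $T$-stable, and its equivariant class $[X_0]$ vanishes at the fixed points outside $B$. By ampleness,
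\[
\int_\cF\tilde\ell^\Delta\,[X_0]\neq0 .
\]
Suppose that $\ell^\Delta=\sigma\in F_{\Delta-1}(B)$. Then $(\tilde\ell^\Delta-\tau\tilde\sigma)[X_0]$ vanishes at every fixed point. By \eqref{eq:AB}, the integral above equals $\tau\int_\cF\tilde\sigma\,[X_0]$. This is zero for degree reasons, which is a contradiction. \qed

\subsection*{Proof of Corollary \ref{cor:max}}
We have $h_B=\dim X\le\dim\cF\le\binom r2$. If $q=1$, then every single index is a wheel, so $\wh=r$. Furthermore,
\[
\dim W_U-\dim Q=\#\{(i,j):0<z_j-z_i\le p\},\qquad\dim U_0=r-\#\{i:z_i<0\}.
\]
This gives the formula for $h_B=\Delta$. For $\mu=(p+1)\delta$ we have $z(\mu)=\delta$, so $h(\mu)=0$ by Lemma \ref{lem:count}. If $p\geq r-1$, the formula gives $h_B=\binom r2$. \qed

\section{Capelli operators for the Jordan superalgebras $\mathsf D_t$}\label{sec:Dt}

The superalgebra $\mathsf D_t$ is spanned by two orthogonal even idempotents $x,y$ and two odd elements $\xi_1,\xi_2$. After rescaling $\xi_2$, the remaining products are
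\[
x\circ\xi_k=y\circ\xi_k=\tfrac12\xi_k,\qquad\xi_1\circ\xi_2=\tfrac12(x+ty).
\]
Thus $\sP=\C[x,y]\otimes\bigwedge(\xi_1,\xi_2)$. The Lie superalgebra $\g$ is generated by the multiplication operators of $\mathsf D_t$, extended to superderivations of $\sP$. Write $\partial_k:=\partial/\partial\xi_k$ and $\mathcal N:=\xi_1\partial_1+\xi_2\partial_2$. Splitting the odd multiplication operators into weight vectors, we find that $\g$ is generated by $x\partial_x+\frac12\mathcal N$, $y\partial_y+\frac12\mathcal N$ and
\begin{align*}
A_1&:=\xi_1\partial_x+ty\partial_2,&A_2&:=\xi_2\partial_x-ty\partial_1,\\
B_1&:=\xi_1\partial_y+x\partial_2,&B_2&:=\xi_2\partial_y-x\partial_1 .
\end{align*}
Since $[A_1,B_1]=(1+t)\xi_1\partial_2$ and $[A_2,B_2]=-(1+t)\xi_2\partial_1$, it also contains $\xi_1\partial_2$ and $\xi_2\partial_1$.

The weight spaces of the two even generators are
\[
O_{i,j}:=\operatorname{span}\{x^iy^j\xi_1,\ x^iy^j\xi_2\},\qquad\sP_{a,b}:=\operatorname{span}\{x^ay^b,\ w_{a,b}\},
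\]
where $w_{a,b}:=x^{a-1}y^{b-1}\xi_1\xi_2$. Monomials with a negative exponent are read as zero. Set
\[
u_{a,b}:=x^ay^b+b\,w_{a,b},\qquad u'_{a,b}:=t\,x^ay^b+a\,w_{a,b}.
\]
For $a,b\geq1$ we have
\begin{equation}\label{eq:inv}
(a-tb)\,x^ay^b=a\,u_{a,b}-b\,u'_{a,b},\qquad(a-tb)\,w_{a,b}=u'_{a,b}-t\,u_{a,b}.
\end{equation}
So $u_{a,b},u'_{a,b}$ form a basis of $\sP_{a,b}$ unless $(a,b)$ is resonant, in which case $u'_{a,b}=tu_{a,b}$.

A direct computation shows that $A_k$ and $B_k$ kill $x^iy^j\xi_k$, and that
\begin{equation}\label{eq:action}
\begin{aligned}
B_1(x^iy^j\xi_2)&=-B_2(x^iy^j\xi_1)=u_{i+1,j},\\
A_1(x^iy^j\xi_2)&=-A_2(x^iy^j\xi_1)=u'_{i,j+1},\\
A_k(\alpha\,x^ay^b+\beta\,w_{a,b})&=(a\alpha-t\beta)\,x^{a-1}y^b\xi_k,\\
B_k(\alpha\,x^ay^b+\beta\,w_{a,b})&=(b\alpha-\beta)\,x^ay^{b-1}\xi_k .
\end{aligned}
\end{equation}
In the last two lines we take $\beta=0$ if $ab=0$. In particular $B_ku_{a,b}=0$ for $a\ge1$, and $A_ku'_{a,b}=0$ for $b\ge1$. Therefore
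\[
V_{i,j}:=O_{i,j}+\C u_{i+1,j}+\C u'_{i,j+1},\qquad W_{a,b}:=V_{a-1,b}+\sP_{a,b}+V_{a,b-1}
\]
are $\g$-submodules. For resonant $(a,b)$, define $n_{a,b}$ to be zero on all weight spaces other than $\sP_{a,b}$, and set
\[
n_{a,b}(x^ay^b):=a\,u_{a,b},\qquad n_{a,b}(w_{a,b}):=-t\,u_{a,b}.
\]

\subsection*{Proof of Theorem \ref{thmD}}
(i) There is at most one resonant pair with $a+b=d$. The decomposition follows by looking at each weight space and using \eqref{eq:inv}.

Let $(a,b)$ be resonant. By \eqref{eq:action}, the line $\C u_{a,b}$ is the kernel of each $A_k$ and each $B_k$ on $\sP_{a,b}$. It is also the part of their images that lies in $\sP_{a,b}$. This line is both the kernel and the image of $n_{a,b}|_{\sP_{a,b}}$. Hence $n_{a,b}$ commutes with $\g$ and has square zero.

Now let $\phi\in\End_\g(\sP^d)$. It preserves weight spaces and commutes with $\xi_1\partial_2$ and $\xi_2\partial_1$, so it acts on each $O_{i,j}$ by a scalar. By \eqref{eq:action} it acts on all of $V_{i,j}$ by that scalar. For resonant $(a,b)$, the modules $V_{a-1,b}$ and $V_{a,b-1}$ intersect in $\C u_{a,b}$, so their scalars agree. After subtracting a combination of the projections, we may therefore assume that $\phi$ kills all the $V_{i,j}$. Then $\phi$ is supported on the resonant space $\sP_{a,b}$, if there is one, and kills $u_{a,b}$. Its image is killed by $A_1$, and so lies in $\C u_{a,b}$. Thus $\phi\in\C n_{a,b}$.

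(ii) Define $f_D(I,J)$ to be the eigenvalue of $D$ on $x^Iy^J\xi_1$. It is a polynomial in $(I,J)$ because $D$ is a differential operator. It is unique because the indices of the summands $V_{i,j}$ are Zariski dense in $\C^2$.

Similarly, the coefficient $\rho(a,b)$ of $x^ay^b$ in $Dw_{a,b}$ is a polynomial in $a,b\geq1$. For non-resonant $(a,b)$, formula \eqref{eq:inv} gives $\rho(a,b)=-t\,\nabla f_D(a,b)$. Hence $\nabla f_D=-\rho/t$ is a polynomial. For resonant $(a,b)$, part (i) gives $D|_{W_{a,b}}=f_D(a,b-1)+c\,n_{a,b}$ for some $c\in\C$. Applying this to $w_{a,b}$ gives $\rho(a,b)=-tc$, so $c=\nabla f_D(a,b)$.

(iii) The Capelli operator for $\phi$ is $\sum_m\phi(m)\partial_m$. Here $m$ runs over the monomials of degree $d$, and the $\partial_m$ form the dual basis of constant-coefficient operators. Apply it to $x^Iy^J\xi_1$. Only the monomials $m=x^iy^j\xi_1$ and $m=x^ay^b$ contribute, and $w_{a,b}\xi_1=0$. Writing $\phi[m]$ for the coefficient of $m$ in $\phi(m)$, we obtain
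\[
f_D=\sum_{i+j=d-1}\phi[x^iy^j\xi_1]\,g_{i,j}+\sum_{a+b=d}\phi[x^ay^b]\,g_{a,b}.
\]
For non-resonant $(a,b)$, formula \eqref{eq:inv} shows that the projections of $\sP_{a,b}$ onto $\C u_{a,b}$ and onto $\C u'_{a,b}$ have
\[
\phi[x^ay^b]=\frac a{a-tb}\qquad\text{and}\qquad\phi[x^ay^b]=\frac{tb}{tb-a},
\]
respectively. The first value is also correct for $b=0$, and the second for $a=0$. For resonant $(a,b)$, the projection onto $W_{a,b}$ is the identity on $\sP_{a,b}$, and $n_{a,b}[x^ay^b]=a$. Substituting these values gives the three formulas. \qed

\begin{rmk}
For $t=1$ we have $\g=\mathfrak{gosp}(2|2)$ acting on its standard module. Theorem \ref{thmD} gives $d$ Capelli operators of order $d\ge1$, whereas \cite{SSS2} lists $\lfloor d/2\rfloor+1$. The smaller number counts the operators that also commute with the reflection $x\leftrightarrow y$. In this case the results of \cite{SSS2} should therefore be read as statements about the full orthosymplectic supergroup.
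\end{rmk}

\end{document}
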